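\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CB}{\textnormal{CB}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Ann}{\textnormal{Ann}}
\newcommand{\Per}{\textnormal{Per}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\SG}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Cantor-Bendixson rank of spaces of subgroups]{On the Cantor-Bendixson rank of spaces of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which ordinals are the Cantor-Bendixson rank of the space of subgroups of a finitely generated group. Every nonzero countable ordinal occurs, already for a 2-generated solvable group of derived length at most three. For finitely generated metabelian groups, the ordinals that occur are exactly the nonzero ordinals below~$\omega^\omega$.
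\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countable group. Its subgroups form a closed subset $\SG(G)$ of $\{0,1\}^G$, and thus a compact metrizable space, the {\it Chabauty space} of $G$. In the same way, if $M$ is a countable module over a ring or a group $S$, its submodules form a compact space $\SG_S(M)$.

Given a compact metrizable space $X$, let $X^{(\alpha)}$ be what remains after removing isolated points $\alpha$ times, with intersections at limit stages. The points that are never removed are the {\it condensation points}; they form the {\it perfect kernel}. Any other point $x$ has a {\it rank} $\CB_X(x)$, the largest $\alpha$ with $x\in X^{(\alpha)}$. The {\it Cantor-Bendixson rank} $\CB(X)$ is the supremum of the ordinals $\CB_X(x)+1$, and is countable. For a subgroup $H$ of $G$ we abbreviate $\CB_{\SG(G)}(H)$ to $\CB_G(H)$.

The space $\SG(G)$ was described for all countable abelian groups by Cornulier, Guyot and Pitsch \cite{CGP}. Its rank was shown to be $\omega$ for the lamplighter groups $(\Z/p\Z)^n\wr\Z$ by Bowen, Grigorchuk and Kravchenko \cite{BGK}, and for the Grigorchuk and Gupta-Sidki 3-groups by Skipper and Wesolek \cite{SW}. Perfect kernels of Baumslag-Solitar groups and of other groups acting on trees are studied in \cite{CGLS,AG}. These works leave open the basic problem of which ordinals occur as $\CB(\SG(G))$ with $G$ finitely generated. We have not found in the literature a finitely generated group whose rank was determined and exceeds $\omega$. Here are the simplest such groups.

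\begin{prop}\label{wreath}
Let $A\neq\{0\}$ be a finitely generated abelian group and $d\ge1$. The perfect kernel of $\SG(A\wr\Z^d)$ consists of the subgroups whose image in $\Z^d$ has infinite index. The rank of $\SG(A\wr\Z^d)$ is $\omega^d$ if $A$ is finite and $\omega^{d+1}$ otherwise.
\end{prop}

If $G$ is finitely generated, then $G$ is an isolated point of $\SG(G)$, so the rank is nonzero. Our main result says that there is no other restriction, and gives the answer for metabelian groups as well.

\begin{thm}\label{main}
Let $\alpha$ be a nonzero ordinal.
\begin{enumerate}
\item\label{msolv} If $\alpha$ is countable, there is a 2-generated solvable group $G$ of derived length at most $3$ with $\CB(\SG(G))=\alpha$.
\item\label{mmeta} There is a finitely generated metabelian group $G$ with $\CB(\SG(G))=\alpha$ if and only if $\alpha<\omega^\omega$.
\end{enumerate}
\end{thm}

The method comes from Cornulier's study \cite{Co2} of spaces of {\it normal} subgroups. There, ranks are read off from the ordered set of submodules of an abelian normal subgroup, by means of an ordinal length. For a finitely generated module $E$ over a finitely generated commutative ring, this {\it reduced length} is defined inductively by
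$$\ell'(E)=\sup\{\ell'(E/F)+1: F\textnormal{ an infinite submodule of }E\},$$
and it equals the rank of $\{0\}$ in the space of submodules \cite{Co1,Co2}.

In a semidirect product $M\rtimes Q$ with $Q$ finitely generated, the subgroups containing $Q$ form a clopen copy of $\SG_Q(M)$. So large {\it lower} bounds for $\CB(\SG(G))$ can be extracted from \cite{Co2}. The difficulty is to bound the rank of all other subgroups from above. These involve $M$ as a module over arbitrary subgroups of $Q$, over which it need not be finitely generated. For metabelian groups we obtain the following, where $\ell'_P$ is the reduced length over $\Z[P]$.

\begin{thm}\label{meta}
Consider an extension
$$1\to M\to G\to Q\to 1$$
with $G$ finitely generated and $M,Q$ abelian. Let $e$ be the Krull dimension of the $\Z[Q]$-module $M$, and $W$ its largest submodule of Krull dimension $\le1$. Let $H$ be a subgroup of $G$, with image $P$ in $Q$, and put $N=H\cap M$.
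\begin{enumerate}
\item\label{t1} If $M/W$ is not finitely generated over $\Z[P]$, then $H$ is a condensation point.
\item\label{t2} If $H$ is not a condensation point, then
$$\ell'_P(M/(N+W))\le\CB_G(H)<\ell'_P(M/(N+W))+\omega.$$
\item\label{t3} If $M$ is finitely generated over $\Z[P]$, then $H$ is not a condensation point and $\CB_G(H)\ge\ell'_P(M/N)$. Equality holds if $P$ has finite index in $Q$ and has finitely many fixed points on every quotient $\Z[P]$-module of $M$.
\item\label{t4} We have $\CB(\SG(G))\le\omega^{\max(e,1)}$. If the extension splits and $e\ge1$, then $\CB(\SG(G))>\omega^{e-1}$.
\end{enumerate}
\end{thm}

When $W$ is finite, (\ref{t1}) and (\ref{t3}) identify the perfect kernel: it consists of the subgroups over which $M$ is not finitely generated. The theorem also yields the following values.

\begin{cor}\label{values}
\begin{enumerate}
\item For $d\ge2$, the space of subgroups of the free metabelian group on $d$ generators has rank $\omega^{d+1}$.
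\item For $d\ge1$, there is a finitely presented metabelian group whose space of subgroups has rank $\omega^d$.
\end{enumerate}
\end{cor}

We make no claim of finite presentability in Theorem \ref{main}, and Theorem \ref{meta}(\ref{t2}) determines the rank of a subgroup only up to a finite term. Two problems therefore remain.

\begin{que}
Which ordinals occur for finitely presented metabelian groups?
\end{que}

\begin{que}
Does the bound $\CB(\SG(G))<\omega^\omega$ hold for all finitely generated solvable linear groups?
\end{que}

\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textbf{Outline.} Theorem \ref{main}(\ref{msolv}) is proved in Section \ref{ssolv}, which uses only the elementary lemmas of Paragraphs \ref{ptop} and \ref{pslice}. Section \ref{sminimax} contains the commutative algebra needed for Theorem \ref{meta}, whose proof occupies Section \ref{smeta}. The bound in Theorem \ref{main}(\ref{mmeta}) follows from Theorem \ref{meta}(\ref{t4}). The matching examples, Proposition \ref{wreath} and Corollary \ref{values} are in Section \ref{sex}.

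\section{Examples of solvable groups of prescribed rank}\label{ssolv}

\subsection{Construction}

Fix a nonzero countable ordinal $\alpha$. Let $\Gamma=B\rtimes\langle t\rangle$ be the lamplighter group, where $B=\F_2^{(\Z)}$, and let $a\in B$ be the lamp at $0$. The dual of $B$ is $X=\F_2^\Z$. We write $\langle b,y\rangle$ for the pairing and $\sigma$ for the shift of $X$, normalized by $\langle tbt^{-1},\sigma y\rangle=\langle b,y\rangle$.

We shall define a countable $\sigma$-invariant set $\Omega\subset X$, with a $\sigma$-invariant locally compact topology finer than the one induced by $X$. Let $V$ be the group of locally constant, compactly supported functions $\Omega\to\F_3$, with the action
$$(bf)(y)=(-1)^{\langle b,y\rangle}f(y),\qquad (tf)(y)=f(\sigma^{-1}y).$$
Our group is $G_\alpha=V\rtimes\Gamma$. Modules attached in this way to sequences go back to P.~Hall \cite{Hal}. Refining a topology along prescribed convergent sequences is a familiar device in set-theoretic topology, see \cite{JKR}.

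The space $\Omega$ is a topological disjoint union $\Omega_1\sqcup\Omega_2$, so that $V=V_1\oplus V_2$. The first part produces the rank $\alpha$. The second turns all unwanted subgroups into condensation points.

Let $\Per\subset X$ be the countable group of periodic points. Call a family of points {\it independent} if all the shifts of all its members are nonzero and pairwise distinct modulo $\Per$. A sequence satisfying a nontrivial linear recurrence over $\F_2$ is periodic, so $\sigma^ky-y\in\Per$ with $k\ne0$ forces $y\in\Per$. Hence a countable independent family can be enlarged by any point outside some countable set.

\medskip\noindent{\it The space $\Omega_2$.}
For each $n\geq1$, the $\F_2[t^{\pm n}]$-module $B$ is noetherian. So only countably many subgroups of infinite index in $B$ are invariant under some $t^n$, $n\ge1$. List them as $(N_m)_{m\ge0}$, each one infinitely often. The annihilator $N_m^\perp\subset X$ is an infinite compact group, so its neighbourhoods of $0$ are uncountable. We can therefore choose an independent family $z,z_0,z_1,\dots$ such that
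$$z(0)=0,\qquad z_m\in z+N_m^\perp,\qquad z_m=z\textnormal{ on }[-m,m].$$
The set $C=\{z,z_0,z_1,\dots\}$ is compact. Let $\Omega_2$ be the topological disjoint union of the sets $\sigma^kC$, $k\in\Z$.

\medskip\noindent{\it The space $\Omega_1$.}
We first define a countable well-founded ordered set $I$ with a greatest element $\top$.
\begin{itemize}
\item If $\alpha=\beta+1$, put $\delta=\omega^\beta$ and $I=[0,\delta)\cup\{\top\}$.
\item If $\alpha$ is a limit, put $\delta=\omega^\alpha$ and choose an increasing cofinal sequence $(\gamma_k)$ in $\delta$. Let $I=[0,\delta)\cup\{h_0,h_1,\dots\}\cup\{\top\}$, where $h_k$ lies above exactly the ordinals $\gamma\le\gamma_k$, and below $\top$ only.
\end{itemize}
The points of $X$ whose $\sigma^n$-orbit is dense for every $n\ge1$ form a comeagre set. Enlarge our independent family by such points $x_i$, $i\in I$, with $x_\top(0)=0$. We call the orbit of $x_i$ {\it level $i$}, and let $\Omega_1$ be the union of the levels.

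Define sets $K_i$ by induction on $i$. If $i$ is minimal, $K_i=\{x_i\}$. Otherwise, list the triples $(j,n,c)$ with $j<i$, $n\ge1$ and $c\in\Z/n\Z$ as $(j_m,n_m,c_m)_{m\ge0}$, each one infinitely often. Choose pairwise disjoint nonempty clopen sets $D_m\subset X\smallsetminus\{x_i\}$ converging to $x_i$. By density there are integers $k_m\equiv c_m\pmod{n_m}$ with $\sigma^{k_m}x_{j_m}\in D_m$. Put
$$K_i=\{x_i\}\cup\bigcup_{m\ge0}\left(D_m\cap\sigma^{k_m}K_{j_m}\right).$$
Apart from $x_i$, this set only meets levels $<i$. We give $\Omega_1$ the topology generated by the sets $\sigma^kK_i\cap U$, with $k\in\Z$, $i\in I$ and $U$ clopen in $X$.

\begin{prop}\label{galpha}
The group $G_\alpha$ is 2-generated, and $\CB(\SG(G_\alpha))=\alpha$.
\end{prop}

Since $G_\alpha$ is abelian-by-metabelian, this proves Theorem \ref{main}(\ref{msolv}).

\subsection{Proofs}

\begin{lem}\label{omega}
The sets $K_i$ are compact and open in $\Omega_1$. For $n\ge1$, a $\sigma^n$-invariant set $O\subset\Omega_1$ is open if and only if, whenever it meets level $i$, it contains all levels $j<i$.
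\end{lem}
\begin{proof}
If $y=\sigma^kx_j$ lies in $K_i$, then $\sigma^kK_j\cap U\subset K_i$ for some clopen neighbourhood $U$ of $y$ in $X$. This is clear for $y=x_i$, and otherwise follows by induction on $i$, taking $U$ inside the relevant $D_m$. Consequently the sets $\sigma^kK_j\cap U$, with $U\ni y$, form a basis of neighbourhoods of $y$.

In particular, a neighbourhood of $x_i$ contains all but finitely many of the pieces $D_m\cap\sigma^{k_m}K_{j_m}$. These are compact by induction, so $K_i$ is compact. By the choice of the $k_m$, such a neighbourhood also meets every $\sigma^n$-orbit in every level $j<i$. The same then holds at each point of level $i$, which gives the ``only if" part. The converse holds because $\sigma^kK_i$ is open and lies in the union of $\{\sigma^kx_i\}$ and the lower levels.
\end{proof}

Thus $\Omega$ has a countable basis of compact open sets, and $V$ is countable. For $O\subset\Omega$ open, let $V(O)$ be the group of functions in $V$ supported in $O$.

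A subgroup $\Lambda$ of $\Gamma$ that is not contained in $B$ has the form $N\rtimes\langle bt^n\rangle$, with $n\ge1$, $b\in B$, and $N=\Lambda\cap B$ invariant under $t^n$. It has finite index exactly when $N$ has finite index in $B$.

\begin{lem}\label{ideals}
Let $\Lambda=N\rtimes\langle bt^n\rangle$ have finite index in $\Gamma$. The $\Lambda$-submodules of $V$ are the $V(O)$, with $O$ open and $\sigma^n$-invariant. For any open $O\subset\Omega$, the group $N$ fixes no nonzero element of $V/V(O)$.
\end{lem}
\begin{proof}
The group $N^\perp$ is finite and $\sigma^n$-invariant, so it lies in $\Per$. By independence, the functions $y\mapsto(-1)^{\langle\nu,y\rangle}$, $\nu\in N$, separate the points of $\Omega$. On a compact subset of $\Omega$ they therefore span the algebra of all locally constant $\F_3$-valued functions. So an $N$-submodule containing $f$ contains every function supported in the support of $f$. It follows that it equals $V(O)$, where $O$ is the union of the supports of its elements. This submodule is invariant under $bt^n$ exactly when $O$ is $\sigma^n$-invariant.

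If $f$ is fixed by $N$ modulo $V(O)$, and $f(y)\ne0$ for some $y\notin O$, then $y\in N^\perp$. This is impossible, as $\Omega$ contains no periodic point.
\end{proof}

\begin{lem}\label{killer}
If $\Lambda$ has infinite index in $\Gamma$, then $V$ is a direct sum of infinitely many nonzero $\Lambda$-submodules.
\end{lem}
\begin{proof}
It suffices to decompose $V_2$. If $\Lambda\subset B$, use $V_2=\bigoplus_kV(\sigma^kC)$. Otherwise write $\Lambda=N\rtimes\langle s\rangle$ with $s=bt^n$. The set $J=\{m:N_m=N\}$ is infinite.

For $m\in J$, let $u_m$ be the indicator function of the isolated point $z_m$. The functions $s^ku_m$, $k\in\Z$, span a nonzero $\Lambda$-submodule $E_m$. Define $\pi_m:V_2\to E_m$ by
$$\pi_m(f)=\sum_{k\in\Z}c_m(s^{-k}f)\,s^ku_m,\qquad\textnormal{where }c_m(f)=f(z_m)-f(z).$$
For a given $f$, only finitely many of the functions $s^{-k}f$ are nonzero on $C$, and each of them is constant near $z$. So $c_m(s^{-k}f)\ne0$ for only finitely many pairs $(k,m)$.

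The map $\pi_m$ commutes with $s$. It also commutes with $N$, because $z$ and $z_m$ define the same character of $N$. It is the identity on $E_m$ and vanishes on $E_{m'}$ for $m'\neq m$. Hence $\sum_{m\in J}\pi_m$ is a $\Lambda$-equivariant retraction of $V_2$ onto $\bigoplus_{m\in J}E_m$.
\end{proof}

\begin{lem}\label{ranks}
Let $\Lambda$ have finite index in $\Gamma$, let $K$ be a $\Lambda$-submodule of $V$, and let $\YY$ be the space of $\Lambda$-submodules containing $K$. Then $\CB(\YY)\le\alpha$, with equality if $\Lambda=\Gamma$ and $K=\{0\}$.
\end{lem}
\begin{proof}
Write $\Lambda=N\rtimes\langle bt^n\rangle$. By Lemma \ref{ideals}, $\YY=\YY_1\times\YY_2$, according to the decomposition of $\Omega$.

Passing to complements identifies $\YY_2$ with the space of closed subsets of a fixed closed set $E\subset\Z/n\Z\times C$. The topology is generated by the conditions of meeting, or of missing, a clopen set. A closed set made of isolated points of $E$ is finite and open, and is an isolated point of $\YY_2$. A closed set containing a non-isolated point $p$ of $E$ can be modified at will on a sequence tending to $p$, so it is a condensation point. Thus every point of $\YY_2$ is isolated or a condensation point, and the empty set is isolated. Therefore $\CB(\YY)=\CB(\YY_1)$.

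Call the $\sigma^n$-orbits in $\Omega_1$ {\it cells}; there are $n$ in each level. By Lemma \ref{omega}, $\YY_1$ consists of the unions $O$ of cells that are downward closed with respect to levels and contain a fixed such set $O_K$. The cell of $\sigma^kx_i$ lies in $O$ if and only if $V(O)$ contains the indicator function of $\sigma^kK_i$. By compactness, the topology of $\YY_1$ is then that of pointwise convergence on cells.

Let $\psi(O)$ be the least $\gamma<\delta$ such that level $\gamma$ is not contained in $O$, and $\psi(O)=\delta$ if there is none. The map $\psi:\YY_1\to[0,\delta]$ is continuous, because $\psi(O)>\gamma$ means that $O$ contains level $\gamma$. Its fibre over $\gamma<\delta$ is finite: such an $O$ meets no level of the chain above $\gamma$, nor level $\top$, nor any level $h_k$ with $\gamma_k\ge\gamma$.

If $\alpha=\beta+1$, the fibre over $\delta$ is finite too. All points of $[0,\omega^\beta]$ have rank $\le\beta$, so the same holds in $\YY_1$ by (T3) below.

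Let $\alpha$ be a limit. For $\gamma<\delta$, applying (T3) to the clopen set $\{\psi\le\gamma\}$ shows that its points have rank $<\alpha$. Now suppose $\psi(O)=\delta$. The sets meeting level $\top$ form a finite open subset of $\YY_1$, so we may assume that $O$ misses this level. If $O_K$ omits infinitely many cells in the levels $h_k$, these can be added to $O$ or removed from it at will, and $O$ is a condensation point. Otherwise $O_K$ meets infinitely many levels $h_k$, hence contains the whole chain, and $\YY_1$ is finite. In all cases $\CB(\YY_1)\le\alpha$.

Finally, let $\Lambda=\Gamma$ and $K=\{0\}$. The initial segments of the chain form a copy of $[0,\delta]$ in $\YY_1$. For $\beta<\alpha$, the segment $[0,\omega^\beta)$ is not a condensation point of $\YY_1$, by the above. It has rank at least $\beta$ by (T2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{galpha}]
Let $w\in V$ be the indicator function of
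$$(K_\top\cup C)\cap\{y:y(0)=0\}.$$
This set contains $x_\top$ and $C$, so $w$ generates the $\Gamma$-module $V$ by Lemmas \ref{omega} and \ref{ideals}. The elements $w$ and $a$ commute and have orders $3$ and $2$. So $G_\alpha$ is generated by $wa$ and $t$.

Let $H$ be a subgroup of $G_\alpha$, with image $\Lambda$ in $\Gamma$. If $\Lambda$ has infinite index, then $H$ is a condensation point by Lemmas \ref{killer} and \ref{sums}.

Suppose that $\Lambda$ has finite index, and apply Lemma \ref{slice} with $M=V$. We check that the fibres of $\varphi$ are finite. There are finitely many subgroups $\Lambda'\supset\Lambda$. Let $\Lambda_0\subset\Lambda$ be a normal subgroup of finite index in $\Gamma$. A derivation $\Lambda'\to V/V(O)$ that vanishes on $\Lambda$ takes values fixed by $\Lambda_0$, hence is zero by Lemma \ref{ideals}. So the fibres are finite by Lemma \ref{slice}(\ref{s3}).

Lemmas \ref{slice} and \ref{ranks} now show that $H$ is a condensation point or has rank $<\alpha$. The subgroups containing $\Gamma$ form a clopen copy of $\SG_\Gamma(V)$, which has rank $\alpha$.
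\end{proof}

\section{Slices, length and Cantor-Bendixson rank}

\subsection{Topological facts}\label{ptop}
The following standard facts concern compact metrizable spaces. The last three are proved by transfinite induction.
\begin{itemize}
\item[(T1)] A point is a condensation point if and only if all its neighbourhoods are uncountable. A nonempty countable open set contains an isolated point.
\item[(T2)] If $x\in Y\subset X$ is not a condensation point of $X$, then $\CB_Y(x)\le\CB_X(x)$.
\item[(T3)] If $\varphi:X\to Y$ is continuous with finite fibres and $\varphi(x)$ is not a condensation point, then neither is $x$, and $\CB_X(x)\le\CB_Y(\varphi(x))$.
\item[(T4)] Let $\theta$ be an ordinal-valued function on an open subset of $X$. Suppose that each point $x$ of this subset satisfies $\theta(y)<\theta(x)$ for all $y\ne x$ close enough to $x$. Then $\CB_X(x)\le\theta(x)$ on this subset.
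\end{itemize}

\subsection{Slices}\label{pslice}

\begin{lem}\label{slice}
Let $M$ be an abelian normal subgroup of a countable group $G$, and $H$ a subgroup with image $P$ in $G/M$. Assume that all subgroups of $G/M$ containing $P$ are finitely generated. Choose a finitely generated $H_0\subset H$ mapping onto $P$. Let $\UU$ be the clopen set of subgroups containing $H_0$, let $\YY$ be the space of $P$-submodules of $M$ containing $H_0\cap M$, and define
$$\varphi:\UU\to\YY,\qquad H'\mapsto H'\cap M.$$
\begin{enumerate}
\item\label{s1} The subgroup $H$ is a condensation point if and only if $\varphi(H)$ is a condensation point of $\YY$.
\item\label{s2} If it is not, then $\CB_\YY(\varphi(H))\le\CB_G(H)$, with equality when the fibres of $\varphi$ are finite.
\item\label{s3} The subgroups $H'\in\UU$ with a given intersection $N'=H'\cap M$ and a given image $P'$, if there are any, are in bijection with the derivations $P'\to M/N'$ vanishing on $P$.
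\end{enumerate}
\end{lem}
\begin{proof}
The map $\varphi$ is continuous, and $N'\mapsto H_0N'$ is a continuous section passing through $H$. Each $H'\in\UU$ is generated by $\varphi(H')$ and finitely many elements, so the fibres are countable. Now (\ref{s1}) and (\ref{s2}) follow from (T1)--(T3).

In (\ref{s3}), the groups $H'/N'$ are the complements to $M/N'$ in the extension of $P'$ by $M/N'$ which contain the lift $H_0N'/N'$ of $P$. Two such complements differ by a derivation vanishing on $P$.
\end{proof}

\begin{lem}\label{sums}
Let $G=V\rtimes\Gamma$ be countable with $V$ abelian, and let $H$ be a subgroup with image $\Lambda$ in $\Gamma$. If $V$ is a direct sum of infinitely many nonzero $\Lambda$-submodules, then $H$ is a condensation point.
\end{lem}
\begin{proof}
Let $H_0\subset H$ be finitely generated and $F\subset G\smallsetminus H$ finite. After merging finitely many summands, we have $V=\bigoplus_{i\ge0}E_i$, where $E_0$ contains the $V$-components of the generators of $H_0$ and of the elements of $F$. Then $H_0\subset E_0\rtimes\Lambda$. For $J\subset\{1,2,\dots\}$, the subgroups $(\bigoplus_{i\in J}E_i)H_0$ are pairwise distinct, contain $H_0$ and avoid $F$. So every neighbourhood of $H$ is uncountable.
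\end{proof}

\subsection{Reduced length}
Let $S$ be a finitely generated commutative ring and $E$ a finitely generated $S$-module. We use the following results of \cite{Co1} and \cite[Section 3]{Co2}, which build on Gulliksen's theory of length \cite{Gul}. For ordinals, $\oplus$ is the natural sum, obtained by adding the coefficients of Cantor normal forms.
\begin{itemize}
\item[(L1)] The rank of $\{0\}$ in $\SG_S(E)$ is $\ell'(E)$.
\item[(L2)] If $F$ is a submodule of $E$, then
$$\ell'(E/F)+\ell'(F)\le\ell'(E)\le\ell'(E/F)\oplus\ell'(F).$$
The right-hand inequality is an equality if $F$ is a direct summand.
\item[(L3)] If $E$ has Krull dimension $\le j<\omega$, then $\ell'(E)<\omega^j$. If $E$ is torsion-free of rank $r$ over a quotient domain of $S$ of dimension $j\ge1$, then $\ell'(E)=\omega^{j-1}\cdot r$.
\end{itemize}
When $\ell'(F)$ is finite, (L2) reads $\ell'(E)=\ell'(E/F)+\ell'(F)$.

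\section{Minimax modules}\label{sminimax}

Let $S$ be a finitely generated commutative ring. Its simple modules are finite, so every element of an artinian $S$-module lies in a finite submodule. A module is {\it minimax} if it has a finitely generated submodule with artinian quotient. This class is closed under submodules and quotients. For $S=\Z$, its role in the study of Chabauty spaces was found in \cite{CGP}.

\subsection{Isolated points}

\begin{lem}\label{isol}
Let $M$ be a countable $S$-module. If $\SG_S(M)$ has an isolated point, then $M$ is minimax.
\end{lem}
\begin{proof}
Let $N$ be isolated. As $N$ is a limit of its finitely generated submodules, it is finitely generated. Moreover, some finite set of nonzero elements of $M/N$ meets every nonzero submodule. So $M/N$ is an essential extension of a finite sum of simple modules. The injective hull of a simple $S$-module is artinian \cite{Mat}, hence so is $M/N$.
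\end{proof}

Call an artinian module $A$ {\it thin} if $S/\Ann(A)$ has Krull dimension $\le1$.

\begin{lem}\label{integral}
Let $Q$ be a finitely generated abelian group, $P$ a subgroup, and $S=\Z[P]$. Let $M$ be a finitely generated $\Z[Q]$-module, and $W$ its largest submodule of Krull dimension $\le1$. Suppose that $M$ is minimax over $S$. Then $M/W$ is finitely generated over $S$, and there is a finitely generated $S$-submodule $M_0$ such that $M_0+W=M$ and $M/M_0$ is thin artinian.
\end{lem}
\begin{proof}
By a prime filtration argument, for the first claim it suffices to show that $D=\Z[Q]/\pp$ is finitely generated over $S$ for each associated prime $\pp$ of $M/W$. The domain $D$ has dimension $\ge2$ and is minimax over $S$. Let $T$ be the image of $S$ in $D$, and $L\subset D$ a finitely generated $T$-submodule with $D/L$ artinian. Every element of $D$ is multiplied into $L$ by an ideal of finite index in $T$.

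If $T$ were finite, $D$ would be finite. So these ideals are nonzero, and the fraction field of $D$ is a finite extension of that of $T$. In particular $\dim T=\dim D\ge2$. The integral closure $\tilde T$ of $T$ in the fraction field of $D$ is a finitely generated $T$-module.

Let $\mathfrak q$ be a prime of height one in $\tilde T$, with valuation $v$. Since $\dim\tilde T\ge2$, the ideal $\mathfrak q\cap T$ has infinite index in $T$. So every element of $D$ is multiplied into $L$ by an element of $T\smallsetminus\mathfrak q$, and $v$ is bounded below on $D$. As $D$ is a ring, $v\ge0$ on $D$. This holds for every $\mathfrak q$, so $D\subset\tilde T$, which proves the first claim.

Now choose $M_0$ finitely generated with $M/M_0$ artinian, and enlarge it so that $M_0+W=M$. Then $M/M_0$ is a quotient of $W$. The ring $S/\Ann_S(W)$ is a finitely generated subring of $\Z[Q]/\Ann(W)$, so it has dimension $\le1$.
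\end{proof}

\subsection{Thin artinian modules}

Let $A$ be thin artinian. Let $\hat S$ be the product of the completions of $S/\Ann(A)$ at the finitely many maximal ideals in the support of $A$, and $\mm$ its Jacobson radical. This is a compact noetherian ring of dimension $\le1$. By Matlis duality \cite{Mat}, the Pontryagin dual $D$ of $A$ is a finitely generated $\hat S$-module, and $N\mapsto N^\perp$ is a bijection from the submodules of $A$ to those of $D$. Under this bijection, $L'$ is close to $L$ when $L'+\mm^kD=L+\mm^kD$ for some large $k$.

Let $\mu(A)$ be the largest number of infinite factors in a chain of submodules of $A$. A prime filtration of $D$ shows that
$$\mu(A)=\sum_\pp\textnormal{length}(D_\pp)<\infty,$$
where $\pp$ ranges over the finitely many non-maximal primes of $\hat S$.

\begin{lem}\label{thin}
If $N$ is not a condensation point of $\SG_S(A)$, then $\mu(N')<\mu(N)$ for every $N'\ne N$ close enough to $N$.
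\end{lem}
\begin{proof}
Put $L=N^\perp$ and $L'=N'^\perp$, so that $D/L$ and $D/L'$ are the duals of $N$ and $N'$. We first show that, for $L'$ close to $L$ and every non-maximal prime $\pp$,
\begin{equation}\label{semi}
\textnormal{length}(D/L')_\pp\le\textnormal{length}(D/L)_\pp.
\end{equation}
Choose $x\in\mm$ outside all non-maximal primes, so that $\hat S/x\hat S$ is finite. Choose $j$ with $\pp^jD_\pp=0$, and put $E'=D/(L'+\pp^jD)$. The orders of the groups $x^kE'/x^{k+1}E'$ are non-increasing in $k$. For large $k$ they are equal to
$$|\hat S/(\pp+x\hat S)|^{\textnormal{length}(D/L')_\pp},$$
since the ratio of the orders of the cokernel and the kernel of $x$ is multiplicative in exact sequences. Fix $k$ at which this eventual value is reached for $L$. The $k$-th order depends only on $L'+x^{k+1}D$, which equals $L+x^{k+1}D$ for $L'$ close to $L$. This gives (\ref{semi}).

It remains to show that $L'=L$ if equality holds in (\ref{semi}) for all $\pp$.

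Suppose that $L'_\pp\ne L_\pp$ for some $\pp$. These modules have the same length. So $Y=L/(L\cap L')$ and $Y'=L'/(L\cap L')$ both have nonzero localizations at $\pp$, of finite length. Hence $\Hom(Y,Y')_\pp\ne0$, so the compact group $\Hom(Y,Y')$ is infinite, and its open subgroups $\mm^k\Hom(Y,Y')$ are uncountable. The graph of a homomorphism $Y\to Y'$ is a submodule of $Y\oplus Y'=(L+L')/(L\cap L')$. For homomorphisms in $\mm^k\Hom(Y,Y')$, these graphs give distinct submodules of $D$ that agree with $L$ modulo $\mm^kD$. So $N$ is a condensation point, a contradiction.

Thus $L'_\pp=L_\pp$ for all $\pp$. Then $L'\subset\tilde L$, where $\tilde L/L$ is the largest finite submodule of $D/L$. By the Artin-Rees lemma, $\mm^kD\cap\tilde L\subset\mm L$ for some $k$ independent of $L'$. Intersecting the equality $L'+\mm^kD=L+\mm^kD$ with $\tilde L$, we get $L'+\mm L=L$. By Nakayama's lemma, $L'=L$.
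\end{proof}

\section{Ranks of subgroups of metabelian groups}\label{smeta}

We prove Theorem \ref{meta}. Put $S=\Z[P]$, and take $H_0$, $\UU$, $\YY$, $\varphi$ as in Lemma \ref{slice}. Since $P$ is finitely presented, $H_0\cap M$ is a finitely generated $S$-module. So $\YY$ is open in $\SG_S(M)$. If $M$ is finitely generated over $S$, then $\YY$ is countable and $H$ is not a condensation point.

From now on, assume that $H$ is not a condensation point. Then $N$ has a countable open neighbourhood $\mathcal V\subset\YY$, so $\SG_S(M)$ has an isolated point. By Lemmas \ref{isol} and \ref{integral}, $M/W$ is finitely generated over $S$. This proves (\ref{t1}).

Let $M_0$ be given by Lemma \ref{integral}; if $M$ is finitely generated over $S$, we take $M_0=M$. Put $A=M/M_0$. For an $S$-submodule $N'$ of $M$, define
$$\rho(N')=\ell'_P\bigl(M_0/(M_0\cap N')\bigr),\qquad \nu(N')=\mu\bigl((N'+M_0)/M_0\bigr)\le\mu(A).$$
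The submodules between $N$ and $N+M_0$ form a copy of $\SG_S(M_0/(M_0\cap N))$. So (L1), (T2) and Lemma \ref{slice} give
\begin{equation}\label{lower}
\rho(N)\le\CB_G(H).
\end{equation}

\subsection{Moving the submodule}

\begin{lem}\label{move1}
Let $N'\in\mathcal V$. For every $S$-submodule $N''\ne N'$ close enough to $N'$, the pair $(\rho,\nu)(N'')$ is lexicographically smaller than $(\rho,\nu)(N')$.
\end{lem}
\begin{proof}
Put $L=M_0\cap N'$. It is finitely generated, so we may assume $N''\supset L$. The noetherian module $M_0/L$ has a largest finite submodule, and we may assume that $N''/L$ meets it trivially. If $M_0\cap N''\ne L$, it follows that $(M_0\cap N'')/L$ is infinite. Then $\rho(N'')<\rho(N')$ by the definition of $\ell'$.

Suppose that $M_0\cap N''=L$, so that $\rho(N'')=\rho(N')$. Both $N'/L$ and $N''/L$ embed in $A$. They therefore lie in the union $A_L$ of the finite submodules of $M/L$. The map $A_L\to A$ has finite kernel, so $A_L$ is thin artinian. As $\mathcal V$ is countable, $N'/L$ is not a condensation point of $\SG_S(A_L)$. Lemma \ref{thin} gives $\nu(N'')<\nu(N')$.
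\end{proof}

\subsection{Moving the image}

Let $H'\in\varphi^{-1}(\mathcal V)$ have image $P'\supset P$, and put $N'=H'\cap M$. Let $r(H')$ be the torsion-free rank of $Q/P'$. Let $\tau(H')$ be the largest number of infinite factors in a chain of subgroups of the group $(M/N')^{P'}$ of fixed points.

\begin{lem}\label{tau}
Write $\rho(N')=\lambda+n$, with $\lambda$ zero or a limit and $n<\omega$. Then $(M/N')^{P'}$ is a minimax abelian group, and $\tau(H')\le n+\mu(A)$.
\end{lem}
\begin{proof}
Put $F=(M/N')^{P'}$. Every subgroup of $F$ is an $S$-submodule. The intersection $F_0$ of $F$ with the image of $M_0$ is a finitely generated abelian group. Its rank equals $\ell'_P(F_0)$, which is at most $n$ by (L2). The quotient $F/F_0$ is a subquotient of $A$. So it is artinian, and its chains have at most $\mu(A)$ infinite factors.
\end{proof}

\begin{lem}\label{move2}
For every $H''\ne H'$ close enough to $H'$ with $H''\cap M=N'$, the pair $(r,\tau)(H'')$ is lexicographically smaller than $(r,\tau)(H')$.
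\end{lem}
\begin{proof}
We may assume that $H''$ contains finitely many elements of $H'$ whose images generate $P'$. Then $H''\supset H'$, so its image $P''$ contains $P'$. If $P''/P'$ is infinite, then $r(H'')<r(H')$.

There are only finitely many $P''$ for which $C=P''/P'$ is finite. Fix one of them, and put $F=(M/N')^{P'}$. If $F/F^C$ is infinite, then $\tau(H'')<\tau(H')$.

Suppose that $F/F^C$ is finite. By Lemma \ref{slice}(\ref{s3}), applied to $H'$, the possible subgroups $H''$ correspond to the derivations $C\to F$. The inner derivations form a copy of $F/F^C$. The group $H^1(C,F)$ is minimax and has finite exponent, so it is finite. Thus there are finitely many such $H''$, and a small enough neighbourhood of $H'$ excludes them.
\end{proof}

\subsection{Proof of Theorem \ref{meta}}

On the open set $\varphi^{-1}(\mathcal V)$, consider
$$\theta(H')=\bigl(\rho(N'),\,\nu(N'),\,r(H'),\,\tau(H')\bigr).$$
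By Lemmas \ref{move1} and \ref{move2}, every point is a strict local maximum of $\theta$ for the lexicographic order.

By Lemma \ref{tau}, $\theta$ takes values in the well-ordered set of quadruples $(\lambda+n,i,j,k)$ with
$$i\le\mu(A),\qquad j\le\textnormal{rank}(Q),\qquad k\le n+\mu(A).$$
This set is obtained from an ordinal by replacing each element with a finite nonempty block. So a quadruple with first entry $\lambda+n$ has position $<\lambda+\omega$ in it. By (T4) and (\ref{lower}),
$$\rho(N)\le\CB_G(H)<\rho(N)+\omega.$$
The surjection $M_0/(M_0\cap N)\to M/(N+W)$ has a finitely generated kernel, which is a subquotient of $W$. This kernel has dimension $\le1$ over $S$, hence finite reduced length. By (L2), $\rho(N)$ is the sum of $\ell'_P(M/(N+W))$ and an integer. This proves (\ref{t2}).

In (\ref{t3}) we have $M_0=M$, so the inequality is (\ref{lower}). Under the additional hypotheses, $\nu$, $r$ and $\tau$ vanish identically. Then (T4) applies to the function $H'\mapsto\rho(N')$ and gives equality.

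Finally, $M/W$ has the same Krull dimension over $S$ as over $\Z[Q]$, being finitely generated over both. So (\ref{t2}) and (L3) show that $\CB_G(H)<\omega^{\max(e,1)}$. If $G=M\rtimes Q$ and $e\ge1$, then $\CB_G(Q)\ge\ell'_Q(M)\ge\omega^{e-1}$ by (\ref{t3}), (L2) and (L3). This proves (\ref{t4}).\qed

\section{Some metabelian examples}\label{sex}

\subsection{Wreath products}

\begin{proof}[Proof of Proposition \ref{wreath}]
Here $Q=\Z^d$ and $M=A\otimes\Z[Q]$. We have $e=d$ if $A$ is finite and $e=d+1$ otherwise. Subgroups whose image in $Q$ has infinite index are condensation points by Lemma \ref{sums}. The others are not, by Theorem \ref{meta}(\ref{t3}).

Let $P$ have finite index in $Q$. The module $M$ has a quotient $\F_p[Q]$ if $A$ is finite, and $\Z[Q]$ otherwise. This quotient is free of rank $[Q:P]$ over $\F_p[P]$ or $\Z[P]$. Hence $\CB_G(P)\ge\omega^{e-1}\cdot[Q:P]$. So the rank of $\SG(G)$ is at least $\omega^e$, and Theorem \ref{meta}(\ref{t4}) gives equality.
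\end{proof}

\subsection{All ordinals below $\omega^\omega$}

We complete the proof of Theorem \ref{main}(\ref{mmeta}). By (L1) and (L3), $\SG(\Z^n)$ has rank $n+1$. Proposition \ref{wreath} gives the ordinals $\omega^a$, $a\ge1$. Any other nonzero $\alpha<\omega^\omega$ can be written as $\beta+1$ or $\beta+\omega^a$, where
$$\beta=\omega^{d-1}\cdot k_d+\dots+\omega\cdot k_2+k_1,\qquad d\ge2,\quad k_d\ge1,$$
and in the second case $1\le a\le d-1$ and $k_1=\dots=k_a=0$.

Let $Q$ be free abelian on $x_1,\dots,x_d$. For $1\le j\le d$, put
$$f_j=2(x_1+\dots+x_j)-(2j+1),\qquad M_j=\Z[Q]/(f_j,x_{j+1}-1,\dots,x_d-1).$$
The polynomial $f_j$ is primitive and linear, so $M_j$ is a domain of characteristic zero and Krull dimension $j$.

\begin{lem}\label{mj}
Let $P$ be a subgroup of $Q$.
\begin{enumerate}
\item\label{j1} If $P$ has infinite index, then $M_d$ is not finitely generated over $\Z[P]$.
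\item\label{j2} If $P$ has finite index, then $\ell'_P(M_j)=\omega^{j-1}$.
\item\label{j3} If $P$ has finite index, then every subquotient $\Z[P]$-module of $M_j$ on which $P$ acts trivially is finite.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{j1}) Write $Q=Q'\times\langle s\rangle$ with $P\subset Q'$. If $M_d$ were finitely generated over $\Z[Q']$, then $f_d$ would divide a monic polynomial in $s$ over $\Z[Q']$. The leading coefficient of $f_d$ with respect to $s$ would then be a unit, that is, an element of $\pm Q'$. But no term of $f_d$ has coefficient $\pm1$.

(\ref{j2}) Choose $n\ge1$ with $x_i^n\in P$ for all $i$. By (L3), it suffices to show that the $x_i^n$ generate the fraction field $K$ of $M_j$. An embedding of $K$ in its algebraic closure that fixes the $x_i^n$ sends $x_i$ to $\zeta_ix_i$, for some roots of unity $\zeta_i$. It preserves the relation $f_j=0$, so $\sum_{i\le j}(\zeta_i-1)x_i=0$. Since $f_j$ has a nonzero constant term, $x_1,\dots,x_j\in K$ are linearly independent over $\overline{\mathbf Q}$. So all $\zeta_i$ equal $1$, which suffices in characteristic zero.

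(\ref{j3}) Such a subquotient is a finitely generated abelian group. If it is infinite, the augmentation map $\Z[P]\to\Z$ factors through the image of $\Z[P]$ in $M_j$. As $M_j$ is integral over this image, the map extends to a ring homomorphism $M_j\to\mathbf C$. It sends the $x_i$ to roots of unity, and $f_j$ has no such zero because $2j<2j+1$.
\end{proof}

Put $M=\bigoplus_jM_j^{k_j}$. For $P$ of finite index, $\ell'_P(M)=\beta$ by (L2) and Lemma \ref{mj}(\ref{j2}).

Consider first $G=M\rtimes Q$. Since $d\ge2$, the module $M_d$ is a quotient of $M/W$. So subgroups whose image has infinite index are condensation points, by Lemma \ref{mj}(\ref{j1}) and Theorem \ref{meta}(\ref{t1}). If the image $P$ of $H$ has finite index, then Lemma \ref{mj}(\ref{j3}) and Theorem \ref{meta}(\ref{t3}) give
$$\CB_G(H)=\ell'_P(M/N)\le\beta,$$
with equality for $H=Q$. Hence $\CB(\SG(G))=\beta+1$.

Next let $M'=\F_2[x_1^{\pm1},\dots,x_a^{\pm1}]$, on which $x_{a+1},\dots,x_d$ act trivially, and consider $G=(M\oplus M')\rtimes Q$. Subgroups whose image has infinite index are again condensation points. For $P$ of finite index, let $n_P$ be the index of its projection in $\langle x_1,\dots,x_a\rangle$. Then
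$$\ell'_P(M\oplus M')=\beta+\omega^{a-1}\cdot n_P.$$
By Theorem \ref{meta}(\ref{t2}), every subgroup with image $P$ has rank $<\beta+\omega^a$. By Theorem \ref{meta}(\ref{t3}), $P$ itself has rank at least $\beta+\omega^{a-1}\cdot n_P$. As $n_P$ is unbounded, $\CB(\SG(G))=\beta+\omega^a$.\qed

\subsection{Free and finitely presented metabelian groups}

\begin{proof}[Proof of Corollary \ref{values}]
(1) Let $G$ be free metabelian on $d\ge2$ generators. The module $M=[G,G]$ is torsion-free of rank $d-1$ over $\Z[\Z^d]$ \cite[Section 7]{Co2}, so $e=d+1$. Let $P$ have index $n$ in $\Z^d$, and let $H$ be generated by lifts of a basis of $P$. Then $N=[H,H]$ is generated over $\Z[P]$ by fewer than $d^2$ commutators. So $M/N$ has rank at least $(d-1)n-d^2$ over $\Z[P]$. Letting $n$ grow, Theorem \ref{meta}(\ref{t3}) gives $\CB(\SG(G))\ge\omega^{d+1}$, and Theorem \ref{meta}(\ref{t4}) gives equality.

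(2) Let $A_d=\Z[x_i^{\pm1},(1-x_i)^{-1}:1\le i\le d]$, and let $Q=\Z^{2d}$ act on it by multiplication by the $x_i$ and the $1-x_i$. The group $A_d\rtimes Q$ is finitely presented \cite[Section 2]{Co2}. So is $G=(A_d/2A_d)\rtimes Q$, which is obtained by adding one relator. Here $e=d$. For $P=2^kQ$, the image of $\Z[P]$ in $A_d/2A_d$ is the subring of $2^k$-th powers, over which $A_d/2A_d$ has rank $2^{kd}$. Hence $\CB_G(P)\ge\omega^{d-1}\cdot2^{kd}$ for all $k$, and Theorem \ref{meta}(\ref{t4}) gives $\CB(\SG(G))=\omega^d$.
\end{proof}

\end{document}
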